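\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbF}{{\mathbb{F}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\U}{{\mathcal{U}}}
\newcommand{\V}{{\mathcal{V}}}
\newcommand{\W}{{\mathcal{W}}}
\newcommand{\LG}{{\mathcal{L}}_{\mathcal{G}}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}

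\begin{document}

\title[Local maps and eigenvectors]{Local maps on tensor algebras:
a proof by eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.}
46L08, 47B47, 47B49, 47L40, 47L65}
\thanks{{\it Key words and phrases:} local derivation, local multiplier,
topological graph, tensor algebra, semicrossed product, simple spectrum.}

\begin{abstract}
We give a short, elementary proof that on the tensor algebra of a topological
graph approximately local derivations are derivations and approximately local
left multipliers are left multipliers. Katsoulis proved the second statement in
general and the first under additional hypotheses on the graph. Those hypotheses
are not needed here. In particular, a local derivation on a semicrossed product
$C_0(\Omega)\times_\sigma\bbZ^+$ is a derivation, whether or not $\sigma$ is
invertible. The proof combines an identity for eigenvectors with the fact that
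points are separated by finite dimensional representations whose range contains
a matrix with distinct eigenvalues.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%

Johnson \cite{Joh} discovered that the left multipliers of a semisimple Banach
algebra with an approximate identity can be recognized one element at a time:
they are the operators that preserve every closed left ideal. Kadison \cite{Kad}
and Larson and Sourour \cite{LS} began the corresponding study of derivations.
Let $\A$ be a complex Banach algebra.\footnote{Our arguments use neither an
approximate identity nor the boundedness of the derivations, multipliers and
local maps involved. Representations are always continuous.} A linear map
$\delta:\A\to\A$ is an \textit{approximately local derivation} if for each
$A\in\A$ there are derivations $D_k:\A\to\A$, depending on $A$, with
$\delta(A)=\lim_k D_k(A)$. \textit{Approximately local left multipliers} are
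defined in the same way from the left multipliers, which are the linear maps $L$
satisfying $L(AB)=L(A)B$. They include every linear map $S$ such that
$S(A)\in\overline{\A A}$ for all $A$. One asks whether these local conditions
force the global ones.

For derivations of $\ca$-algebras they do, by another theorem of Johnson
\cite{Joh2}. In the non-selfadjoint setting the main tool has been a large
supply of idempotents, as in the work of Hadwin and Li \cite{HL1, HL2} and
Bre\v{s}ar \cite{Bre}. Li and Pan \cite{LP} treated multipliers on free
semigroupoid algebras, and derivations on the semisimple ones, using the
representations of Davidson and Katsoulis \cite{DK1}.

Katsoulis \cite{Kat} took up the tensor algebra $\T_\G^+$ of a topological graph
$\G$, which may have no nontrivial idempotents. His paper has two main
results.\footnote{Statements in \cite{Kat} are numbered as in the arXiv version.}
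The first \cite[Theorem 3.4]{Kat} says that approximately local left multipliers
on $\T_\G^+$ are left multipliers. The second \cite[Theorem 4.5]{Kat} is the
analogue for derivations, under two hypotheses: each vertex emits finitely many
edges, and the vertices from which the reachable part of $\G$ is acyclic or
transitive form a dense set. The proofs, which are the only ones we know of, pass
to free semigroupoid algebras through the gauge invariant uniqueness theorem and
then invoke two separation theorems from \cite{DK1}. For derivations one must
also find representations whose kernels are invariant under all derivations. This
takes the invariance of primitive ideals in the transitive case, and an
approximation argument showing that each kernel is the closed span of its square
in the acyclic case.

Here we prove both results at once, for every topological graph (Theorems
\ref{mult} and \ref{der}), with none of these tools. There are two steps. Theorem
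\ref{general} shows that local maps are global on any Banach algebra whose points
are separated by matrix representations having, in their range, a matrix with
distinct eigenvalues. Its proof never passes to a quotient, so the invariance of
kernels is not an issue. Theorem \ref{separate} produces such representations of
$\T_\G^+$ by perturbing the shift along a single path. Apart from the definition
of $\T_\G^+$, we use only Fej\'er's theorem, Urysohn's lemma and linear algebra.
The removal of the hypotheses on $\G$ settles \cite[Problem 2]{Kat} for the
semicrossed products $C_0(\Omega)\times_\sigma\bbZ^+$ (Corollary \ref{semi}).

Several ingredients have precedents. The plan of testing local maps in finite
dimensional representations is that of \cite{LP, Kat}. Our eigenvector identity
is a relative of the computations with idempotents in \cite{Bre, HL1, HL2}. In
dimension one it amounts to the familiar fact that a point derivation kills the
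square of a maximal ideal; compare the treatment of polynomial algebras in
\cite{Kad}. The Fock representation and the Fourier coefficients are standard
\cite{MS, KP, Kat}. The idea of building matrices along a path and summing the
Fourier series against them comes from \cite{DK1}.

%%%%%%%%%%%%%%%%
\section{The general theory through eigenvectors}
%%%%%%%%%%%%%%%%

This section contains everything that we need to know about local maps. A
$d\times d$ matrix has \textit{simple spectrum} if it has $d$ distinct
eigenvalues, that is, if the discriminant of its characteristic polynomial is
nonzero. This is an open condition. The right eigenvectors (columns) of such a
matrix span $\bbC^d$, and so do its left eigenvectors (rows).

\begin{definition}
A continuous homomorphism $\rho:\A\to M_d(\bbC)$ is a \textit{spectrally simple
representation} if its range contains a matrix with simple spectrum.
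\end{definition}

\begin{theorem}\label{general}
Suppose that the spectrally simple representations of a Banach algebra $\A$
separate its points. Then every approximately local derivation on $\A$ is a
derivation, and every approximately local left multiplier on $\A$ is a left
multiplier.
\end{theorem}

\begin{proof}
Fix a spectrally simple representation $\rho$. The set $\U$ of those $A\in\A$ for
which $\rho(A)$ has simple spectrum is open and nonempty, so it spans $\A$. Let
$A,B\in\U$, and take a row $\eta$ and a column $\xi$ with
\[
\eta\rho(A)=\lambda\eta,\qquad \rho(B)\xi=\mu\xi .
\]
Put $C=AB-\mu A-\lambda B$. For every linear map $R:\A\to\A$ we have
\begin{equation}\label{key}
\eta\,\rho\big(R(AB)-R(A)B-AR(B)\big)\,\xi=\eta\,\rho\big(R(C)\big)\,\xi .
\end{equation}
If $R$ is a derivation, both sides are zero. The right side depends only on the
value of $R$ at the single element $C$, and it does so continuously. Hence both
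sides are also zero when $R=\delta$ is an approximately local derivation. As the
eigenvectors $\eta$ and $\xi$ span, we get
\[
\rho\big(\delta(AB)-\delta(A)B-A\delta(B)\big)=0
\]
for $A,B\in\U$, and by bilinearity for all $A,B\in\A$. Since these
representations separate points, $\delta$ is a derivation.

For left multipliers, repeat the argument with \eqref{key} replaced by
\[
\rho\big(R(AB)-R(A)B\big)\,\xi=\rho\big(R(AB-\mu A)\big)\,\xi . \qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%
\section{Tensor algebras, simple spectrum and local multipliers}
%%%%%%%%%%%%%%%%

We now verify the hypothesis of Theorem \ref{general} for tensor algebras,
starting with the definitions \cite{Katsura, MS}.

A \textit{topological graph} $\G=(\G^0,\G^1,r,s)$ is given by locally compact
Hausdorff spaces $\G^0$ of vertices and $\G^1$ of edges, a continuous map
$r:\G^1\to\G^0$ and a local homeomorphism $s:\G^1\to\G^0$. (The countability and
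properness assumptions of \cite{Kat} play no role.) We think of an edge $e$ as
going from $s(e)$ to $r(e)$. The $\ca$-correspondence $X_\G$ over $C_0(\G^0)$ is
the completion of $C_c(\G^1)$ with the operations
\[
(fFg)(e)=f(r(e))F(e)g(s(e)),\qquad
\sca{F,G}(v)=\sum_{s(e)=v}\overline{F(e)}G(e).
\]
A \textit{Toeplitz representation} $(\pi,t)$ consists of a $*$-representation
$\pi$ of $C_0(\G^0)$ and a linear map $t$ on $X_\G$ satisfying
\begin{equation}\label{toeplitz}
\pi(f)t(F)\pi(g)=t(fFg),\qquad t(F)^*t(G)=\pi(\sca{F,G}).
\end{equation}
The universal one, $(\pi_\infty,t_\infty)$, generates a $\ca$-algebra $\T_\G$.
The \textit{tensor algebra} $\T_\G^+$ is the closed subalgebra generated by the
ranges of $\pi_\infty$ and $t_\infty$. It is the closed span of the
\textit{monomials}: the elements $\pi_\infty(f)$, of degree $0$, and the products
$t_\infty(F_n)\cdots t_\infty(F_1)$ with $F_i\in C_c(\G^1)$, of degree $n$. By
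universality there is a continuous gauge action $\gamma$ of $\bbT$ on $\T_\G$,
where $\gamma_z$ multiplies a monomial of degree $n$ by $z^n$.

A \textit{path} of length $|q|=n$ is a word $q=e_n\cdots e_1$ of edges with
$s(e_{i+1})=r(e_i)$, and we set $s(q)=s(e_1)$, $r(q)=r(e_n)$. Vertices are the
paths of length $0$, with $s(v)=r(v)=v$. The concatenation $q'q''$ is defined when
$s(q')=r(q'')$, vertices acting as units. Write $\G^*$ for the set of all paths.
The first lemma records the standard properties of Fourier coefficients.

\begin{lemma}\label{fourier}
There is a linear map $A\mapsto\widehat A$ from $\T_\G^+$ to the complex
functions on $\G^*$ such that
\begin{itemize}
\item[(i)] $|\widehat A(q)|\le\|A\|$;
\item[(ii)] $\widehat{AB}(q)=\sum_{q=q'q''}\widehat A(q')\widehat B(q'')$;
\item[(iii)] $\widehat A=0$ only if $A=0$;
\item[(iv)] if $B=\pi_\infty(f)+t_\infty(F)$ with $F\in C_c(\G^1)$, then
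$\widehat B$ equals $f$ on vertices, $F$ on edges and $0$ on longer paths.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\{\xi_q\}$ be the standard basis of $\ell^2(\G^*)$. The formulas
\[
\pi(f)\xi_q=f(r(q))\xi_q,\qquad t(F)\xi_q=\sum_{s(e)=r(q)}F(e)\xi_{eq}
\]
define a Toeplitz representation, because $t(F)\xi_q\perp t(G)\xi_{q'}$ for
$q\ne q'$, while $\sca{t(G)\xi_q,t(F)\xi_q}=\sca{F,G}(r(q))$. Let $\varphi$ be the
resulting representation of $\T_\G$, and put
$\widehat A(q)=\sca{\varphi(A)\xi_{s(q)},\xi_q}$. Then (i) and (iv) are clear. The
formula
\begin{equation}\label{entries}
\sca{\varphi(A)\xi_{q''},\xi_q}=
\begin{cases}
\widehat A(q') & \text{if } q=q'q'' \text{ for some } q',\\
0 & \text{otherwise}
\end{cases}
\end{equation}
holds for monomials, hence for all $A\in\T_\G^+$. Matrix multiplication gives
(ii).

For (iii), let $A_n=\int_\bbT z^{-n}\gamma_z(A)\,dz$. The map $A\mapsto A_n$ is
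continuous, fixes the monomials of degree $n$ and kills the others. So $A_n$ lies
in the closed span of the monomials of degree $n$, and $\widehat{A_n}$ agrees with
$\widehat A$ on paths of length $n$ and vanishes elsewhere. By \eqref{toeplitz},
$A_n^*A_n=\pi_\infty(g)$ for some $g\in C_0(\G^0)$, and
\[
g(v)=\|\varphi(A_n)\xi_v\|^2=\sum_{s(q)=v,\ |q|=n}|\widehat A(q)|^2 .
\]
Thus $\widehat A=0$ implies $A_n=0$ for all $n$, and $A=0$ by Fej\'er's theorem.
\end{proof}

To obtain a matrix with simple spectrum from a path, we erase its loops one at a
time.

\begin{lemma}\label{loops}
Let $\E$ be a set of edges and let $v_0,\dots,v_n$ be vertices such that, for
$1\le i\le n$, some edge in $\E$ goes from $v_{i-1}$ to $v_i$. Call a matrix
$M=(m_{ji})_{j,i=0}^n$ \emph{admissible} if $m_{ji}=0$ whenever no edge in $\E$
goes from $v_i$ to $v_j$. If a complex function $f$ is injective on the set
$\{v_0,\dots,v_n\}$, then
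\[
\diag(f(v_0),\dots,f(v_n))+M
\]
has simple spectrum for some admissible $M$.
\end{lemma}

\begin{proof}
We use induction on $n$. If the $v_i$ are distinct, take $M=0$. Otherwise
$v_k=v_l$ for some $k<l$. Split the diagonal matrix as $\Lambda\oplus\Lambda'$,
where $\Lambda$ is indexed by $k,\dots,l-1$ and $\Lambda'$ by the remaining
indices. The sequence $v_0,\dots,v_{k-1},v_l,\dots,v_n$ again satisfies the
hypothesis, so $\Lambda'+M'$ has simple spectrum for some admissible $M'$. Since
$v_l=v_k$, the matrix $Z$ of the cyclic permutation
$k\mapsto k+1\mapsto\dots\mapsto l-1\mapsto k$ is admissible. Its eigenvalues are
distinct roots of unity. For large $x>0$, therefore, the eigenvalues of
$\Lambda+xZ=x(Z+\Lambda/x)$ are distinct and larger in modulus than those of
$\Lambda'+M'$. Take $M=xZ\oplus M'$.
\end{proof}

\begin{theorem}\label{separate}
For every topological graph $\G$, the spectrally simple representations of
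$\T_\G^+$ separate points.
\end{theorem}

\begin{proof}
Let $A\ne0$. By Lemma \ref{fourier}(iii) there is a path $p=e_n\cdots e_1$,
possibly a vertex, with $\widehat A(p)\neq0$. Put $v_0=s(p)$, $v_i=r(e_i)$ and
$\E=\{e_1,\dots,e_n\}$. Let $E_{ji}$, $0\le i,j\le n$, be the matrix units of
$M_{n+1}(\bbC)$, and for each vertex $v$ let $P_v=\sum_{i:\,v_i=v}E_{ii}$.
Consider the finite dimensional normed space
\[
\V=\big\{T=(T_e)_{e\in\E}\ \big|\ T_e\in P_{r(e)}M_{n+1}(\bbC)P_{s(e)}\big\},
\qquad \|T\|=\sum_{e\in\E}\|T_e\| .
\]
Extend each $T\in\V$ to all paths: put $T_v=P_v$ for vertices, $T_e=0$ for edges
outside $\E$, and $T_q=T_{d_k}\cdots T_{d_1}$ for $q=d_k\cdots d_1$. Then
$T_{q'}T_{q''}$ equals $T_{q'q''}$ if $q'q''$ is defined, and is $0$ otherwise.
Also $\sum_{|q|=k}\|T_q\|\le\|T\|^k$ for $k\ge1$. By Lemma \ref{fourier}(i), the
series
\[
\rho_T(C)=\sum_{q\in\G^*}\widehat C(q)\,T_q,\qquad C\in\T_\G^+,\quad \|T\|<1,
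\]
converges absolutely, and its sum is continuous in $C$ and in $T$. By Lemma
\ref{fourier}(ii), each $\rho_T$ is a homomorphism. We must find one that is
spectrally simple and does not annihilate $A$.

First take the shift along $p$, namely
$T_e=\frac1{n+1}\sum_{i:\,e_i=e}E_{i,i-1}$. Then $\|T\|<1$, and the $(n,0)$ entry
of $T_q$ vanishes unless $q=p$. So the $(n,0)$ entry of $\rho_T(A)$ is
$(n+1)^{-n}\widehat A(p)\ne0$, and the open set
\[
\W=\{T\in\V\mid \|T\|<1,\ \rho_T(A)\ne0\}
\]
is nonempty.

Next use Urysohn's lemma to choose $f\in C_0(\G^0)$ injective on
$\{v_0,\dots,v_n\}$ and $F\in C_c(\G^1)$ equal to $1$ on $\E$. For
$B=\pi_\infty(f)+t_\infty(F)$, Lemma \ref{fourier}(iv) gives
\[
\rho_T(B)=\diag(f(v_0),\dots,f(v_n))+\sum_{e\in\E}T_e .
\]
The right side makes sense for all $T\in\V$, and the discriminant of its
characteristic polynomial is a polynomial function on $\V$. Every admissible
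matrix has the form $\sum_e T_e$: assign each nonzero entry $m_{ji}$ to one edge
of $\E$ going from $v_i$ to $v_j$. By Lemma \ref{loops} the discriminant is
therefore not identically zero, so it is nonzero at some point $T$ of the open
set $\W$. For this $T$, the matrix $\rho_T(B)$ has simple spectrum and
$\rho_T(A)\ne0$.
\end{proof}

Theorems \ref{general} and \ref{separate} yield the first main result of
\cite{Kat}.

\begin{theorem}\label{mult}
For every topological graph $\G$, each approximately local left multiplier on
$\T_\G^+$ is a left multiplier. In particular, the algebra of bounded left
multipliers of $\T_\G^+$ is reflexive.
\end{theorem}

%%%%%%%%%%%%%%%%
\section{Local derivations}
%%%%%%%%%%%%%%%%

Derivations require no further work. The following contains
\cite[Theorem 4.5]{Kat}.

\begin{theorem}\label{der}
For every topological graph $\G$, each approximately local derivation on
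$\T_\G^+$ is a derivation. In particular, the space of bounded derivations of
$\T_\G^+$ is reflexive.
\end{theorem}

\begin{proof}
By Theorem \ref{separate}, $\T_\G^+$ satisfies the hypothesis of Theorem
\ref{general}.
\end{proof}

It matters that the proof of Theorem \ref{general} does not ask $\delta$ to
descend to $\A/\ker\rho$, because in general it does not.

\begin{example}
Let $\G$ have two vertices $v\neq w$ and two edges $e,e'$, both from $v$ to $w$.
Then $\T_\G^+$ has a basis $L_v,L_w,L_e,L_{e'}$ indexed by the paths. The linear
map sending $L_e$ to $L_{e'}$ and the other basis elements to $0$ is a derivation.
It does not preserve the ideal $\bbC L_e$, which is the kernel of the
representation $\rho_T$ given by the shift along $e'$. See \cite{HM} for a
systematic study of outer derivations on graph algebras.
\end{example}

Let $\sigma$ be a proper continuous self-map of a locally compact Hausdorff space
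$\Omega$. The semicrossed product $C_0(\Omega)\times_\sigma\bbZ^+$ of Peters
\cite{Pet} is the tensor algebra of the graph $(\Omega,\Omega,\sigma,\id)$. Thus
the restriction on eventually periodic points in \cite[Corollary 4.7]{Kat} can be
dropped.

\begin{corollary}\label{semi}
Every approximately local derivation on $C_0(\Omega)\times_\sigma\bbZ^+$ is a
derivation.
\end{corollary}

Two related classes of algebras come at little extra cost. For proper continuous
self-maps $\sigma_1,\dots,\sigma_m$ of $\Omega$, the semicrossed product
$C_0(\Omega)\times_\sigma\bbF_m^+$ of \cite{DK2} is the universal completion of
the polynomials $\sum_w V_wf_w$ in isometries $V_1,\dots,V_m$ satisfying
$fV_i=V_i(f\circ\sigma_i)$. Requiring the $V_i$ to have orthogonal ranges gives
instead the tensor algebra of the graph $\G$ with $\G^0=\Omega$,
$\G^1=\{1,\dots,m\}\times\Omega$, $s(i,x)=x$ and $r(i,x)=\sigma_i(x)$. The
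multiplier part of the next result was left open in \cite[Section 3]{Kat}.

\begin{corollary}
On $C_0(\Omega)\times_\sigma\bbF_m^+$, approximately local derivations are
derivations and approximately local left multipliers are left multipliers.
\end{corollary}

\begin{proof}
The canonical homomorphism $\theta:C_0(\Omega)\times_\sigma\bbF_m^+\to\T_\G^+$ is
contractive, has dense range and intertwines the gauge actions. If
$C=\sum_{|w|=k}V_wf_w$, then
$\theta(C)^*\theta(C)=\pi_\infty(\sum_w|f_w|^2)$, and so
$\|C\|\le\sum_w\|f_w\|\le m^k\|\theta(C)\|$. Thus $\theta$ is injective on the
closure of the homogeneous polynomials of each degree, and hence injective by
Fej\'er's theorem. If $\rho$ is spectrally simple then so is $\rho\circ\theta$,
because $\theta$ has dense range. Now apply Theorems \ref{separate} and
\ref{general}.
\end{proof}

For a discrete graph $\G$, the free semigroupoid algebra $\LG$ of \cite{KP} is the
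weak operator closure of $\varphi(\T_\G^+)$. No semisimplicity is assumed in the
following; compare \cite{LP}.

\begin{corollary}
Every approximately local derivation on $\LG$ is a derivation.
\end{corollary}

\begin{proof}
Put $\widehat A(q)=\sca{A\xi_{s(q)},\xi_q}$ for $A\in\LG$. Formula
\eqref{entries} survives weak operator limits, so the four properties in Lemma
\ref{fourier} hold for $\LG$. The proof of Theorem \ref{separate} uses nothing
else about the algebra, and Theorem \ref{general} applies.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Concluding remarks and an open problem}
%%%%%%%%%%%%%%%%

The proof of Theorem \ref{general} applies $\rho$ to the values of the local map,
so it concerns maps of $\A$ into itself. Some such restriction is necessary:
\cite[Sections 3 and 5]{Kat} contains counterexamples to Theorems \ref{mult} and
\ref{der} for maps into general modules.

A finite dimensional representation whose range is a nest algebra is spectrally
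simple. Theorem \ref{general} therefore shows that the hypothesis on invariant
ideals in \cite[Proposition 4.1]{Kat} is superfluous. The range of $\rho_T$ need
not be a nest algebra, so our argument bypasses the nest representation theorem
\cite[Theorem 3.2]{Kat} and does not reprove it.

Finally, the tensor algebra of a general $\ca$-correspondence may have no nonzero
finite dimensional representations. We do not settle the following question,
whose multiplier half is essentially \cite[Problem 1]{Kat}.

\begin{problem}
Do Theorems \ref{mult} and \ref{der} hold for the tensor algebra of every
$\ca$-correspondence?
\end{problem}

\end{document}
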